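# Exact separation constants in permutation estimation for feature matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collier and Dalalyan showed that $n$ noisy features in $\mathbb R^d$ can be matched without error when their squared separation is of order $\max\{\log n,(d\log n)^{1/2}\}$, and that this order is optimal. We study the exact constant. For homoscedastic noise and all $d\le c\log n$, where $c>0$ is an absolute constant, the squared minimax separation distance is equivalent to $d\,\psi^{-1}(\log n/d)$ for an explicit function $\psi$. This range includes dimensions proportional to $\log n$, where least squares can be strictly suboptimal. For arbitrary unknown noise levels, the squared distance is equivalent to $2\log n$ if $d=o(\log n)$ and to $2(d\log n)^{1/2}$ if $\log n=o(d)$. One polynomial-time estimator, the least sum of distances, attains both of these constants.

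## 1. Introduction

### 1.1 The Statistical Problem

We observe two noisy copies of $n$ unknown vectors, the second copy in an unknown order, and wish to recover that order. Collier and Dalalyan (2016) measure the difficulty of this task by the minimax separation distance $\bar\kappa_\alpha$. It is the smallest distance-to-noise ratio between features at which some estimator errs with probability at most $\alpha$. For small fixed $\alpha$ and an absolute constant $c'$, their main results give
$$\tfrac1{64}\max\{\log n,(c'd\log n)^{1/2}\}\le\bar\kappa_\alpha^2\le(1+o(1))\max\{64\log n,\,16(2d\log n)^{1/2}\}.$$
With equal noise levels, the upper bound is the same for the four procedures they consider. To locate the threshold, or to rank these procedures, one needs exact constants.

### 1.2 Earlier Work

The minimax analysis has been extended, at the level of rates, to outliers (Galstyan et al., 2022; Minasyan et al., 2023) and to an unknown change of scale and location (Galstyan et al., 2026).

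Sharp thresholds are known for features drawn from a Gaussian distribution (Dai et al., 2019; Kunisky and Niles-Weed, 2022). For deterministic low-rank features, Chen et al. (2022) find the leading exponent of the mismatch proportion under symmetry conditions, when the squared separation is much larger than the rank. These works, which are the closest to ours, suggest the homoscedastic constants for $d\ll\log n$ and $d\gg\log n$. They do not cover unknown feature-dependent noise levels, nor worst-case features with $d\asymp\log n$.

### 1.3 Main Contributions

Our first result gives the exact homoscedastic constant when $\log n/d$ tends to any sufficiently large finite limit. In this regime a feature may have $n^{\Omega(1)}$ nearest neighbors, and the largest possible exponent is an open problem on kissing numbers. Such configurations do raise the threshold of least squares. We prove that they do not raise the minimax threshold: isolated pairs of features are asymptotically least favorable.

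Our second result gives the exact constants for $d\ll\log n$ and $d\gg\log n$ with no assumption on the noise levels. Not knowing these levels costs nothing. The optimal procedure we exhibit minimizes the sum of unsquared distances. The least sum of logarithms, which Collier and Dalalyan proposed for this setting, misses the constant in low dimension.

### 1.4 Plan of the Paper

Sections 2 and 3 describe the model and the estimators. The theorems are stated in Section 4, and the cases left open in Section 5. Sections 6 and 7 contain the proofs of the theorems and of the lemmas.

## 2. Notation and Problem Formulation

The observations are
$$X_i=\theta_i+\sigma_i\xi_i,\qquad Y_i=\theta_{\pi^*(i)}+\sigma_{\pi^*(i)}\xi_i',\qquad i=1,\dots,n,$$
where $\theta_i\in\mathbb R^d$, $\sigma_i>0$, $\pi^*$ is a permutation, and the $\xi_i,\xi_i'$ are independent standard Gaussian vectors. Set
$$\sigma_{ij}^2=\sigma_i^2+\sigma_j^2,\qquad \bar\kappa(\boldsymbol\theta,\boldsymbol\sigma)=\min_{i\ne j}\|\theta_i-\theta_j\|/\sigma_{ij}.$$

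An estimator $\hat\pi$ is a possibly randomized function of the observations. Let $\mathcal R^{\rm het}(\hat\pi,\kappa)$ be the supremum of $\mathbf P(\hat\pi\neq\pi^*)$ over all $(\boldsymbol\theta,\boldsymbol\sigma,\pi^*)$ with $\bar\kappa(\boldsymbol\theta,\boldsymbol\sigma)\ge\kappa$. Let $\mathcal R^{\rm hom}(\hat\pi,\kappa)$ be the same supremum restricted to $\sigma_1=\dots=\sigma_n=1$. In either setting, the perceivable and minimax separation distances are
$$\bar\kappa_\alpha(\hat\pi)=\inf\{\kappa:\mathcal R(\hat\pi,\kappa)\le\alpha\},\qquad \bar\kappa_\alpha=\inf_{\hat\pi}\bar\kappa_\alpha(\hat\pi).$$
Thus $\bar\kappa^{\rm hom}_\alpha\le\bar\kappa^{\rm het}_\alpha\le\bar\kappa^{\rm het}_\alpha(\hat\pi)$. Throughout, $\alpha\in(0,1)$ is fixed, $n\to\infty$, and $d$ may depend on $n$.

For $k\ge0$, define
$$\psi(k)=\max_{0\le t<1}\Big\{\frac{tk}{1+t}+\frac12\log(1-t^2)\Big\}.\tag{1}$$
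The maximizer solves $k=t(1+t)/(1-t)$. The function $\psi$ is an increasing bijection of $[0,\infty)$, and $\psi(k)\le k/2$. Put $w=(1-t)/(1+t)$, so that $t/(1+t)=(1-w)/2$ and $1-t^2\le4w$. Maximizing over $w$ gives
$$\psi(k)\le \tfrac k2-\tfrac12\log(ek/4).\tag{2}$$
The difference between the two sides tends to zero as $k\to\infty$. Hence $\psi^{-1}(r)=2r+\log(er/2)+o(1)$ as $r\to\infty$.

## 3. Estimation Procedures

Consider the estimators
$$\hat\pi\in\arg\min_\pi\sum_{i=1}^n\varphi\big(\|X_{\pi(i)}-Y_i\|\big).\tag{3}$$
The choices $\varphi(x)=x^2$ and $\varphi(x)=\log x$ give the least sum of squares $\pi^{\rm LSS}$ and the least sum of logarithms $\pi^{\rm LSL}$ of Collier and Dalalyan. We add the choice $\varphi(x)=x$, the *least sum of distances* $\pi^{\rm LSD}$. None of the three uses the noise levels. Given the pairwise distances, the Hungarian algorithm computes each in $O(n^3)$ operations.

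## 4. Performance of the Estimators

### 4.1 Homoscedastic Setup

**Theorem 1.** *Suppose that $(\log n)/d\to r\in(0,\infty)$. Then $\liminf(\bar\kappa_\alpha^{\rm hom})^2/d\ge\psi^{-1}(r)$. Moreover, there is an absolute constant $r_0$ such that, for every $r\ge r_0$,*
$$(\bar\kappa_\alpha^{\rm hom})^2/d\longrightarrow\psi^{-1}(r).$$

Two features with squared separation $kd$ and unknown orientation are confused with probability $e^{-d\psi(k)+o(d)}$. The lower bound comes from $n/2$ such pairs.

The upper bound rests on a dichotomy. If features have exponentially many nearest neighbors, then the direction of a neighboring pair is partly determined by its midpoint. This dependence can be learned from a vanishing fraction of the data. For large $k$, the resulting gain outweighs the larger number of pairs.

### 4.2 Heteroscedastic Setup

**Theorem 2.** *The squares of $\bar\kappa_\alpha^{\rm hom}$, $\bar\kappa_\alpha^{\rm het}$ and $\bar\kappa_\alpha^{\rm het}(\pi^{\rm LSD})$ are all equal to*
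$$(2+o(1))\log n\quad\text{if }d=o(\log n),\qquad\qquad(2+o(1))(d\log n)^{1/2}\quad\text{if }\log n=o(d).$$

Passing to subsequences, the two theorems give $(\bar\kappa_\alpha^{\rm hom})^2\sim d\,\psi^{-1}(\log n/d)$ uniformly over $1\le d\le(\log n)/r_0$.

### 4.3 The Likelihood-Based Estimators

**Theorem 3.**

*(a) There is an absolute constant $\tau>0$ with the following property. For every $r\ge r_0$, along some sequence with $(\log n)/d\to r$,*
$$\bar\kappa_\alpha^{\rm hom}(\pi^{\rm LSS})^2\ge d\,\psi^{-1}(r+\tau).$$

*(b) If $d=o(\log n)$, then $\bar\kappa_\alpha^{\rm hom}(\pi^{\rm LSL})^2\ge2.8\log n$ for large $n$.*

*(c) If $2\le d=o(\log n)$, then $\bar\kappa_\alpha^{\rm het}(\pi^{\rm LSS})^2\ge(4-o(1))\log n$.*

## 5. Conclusion and Future Work

We have not determined the constant in all regimes. When $(\log n)/d\to r$, it remains open for $0<r<r_0$ in the homoscedastic setting, and for all $r\in(0,\infty)$ in the heteroscedastic one.

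Our value of $r_0$ is large and has not been optimized. Some restriction on $r$ is necessary in Theorem 1, since $\psi^{-1}(r)\sim\sqrt{2r}$ as $r\to0$, whereas Theorem 2 corresponds to $2\sqrt r$.

Finally, the estimator in Theorem 1 is obtained from the minimax theorem. We do not know a polynomial-time substitute.

## 6. Proofs of the Theorems

We write $L=\log n$. "With high probability" means with probability $1-o(1)$, uniformly over the parameters. When the parameters are fixed, we relabel the $Y_i$ so that $\pi^*$ is the identity.

A *cycle* is a sequence of $\ell\ge2$ distinct indices, renamed $1,\dots,\ell$ modulo $\ell$. If an estimator (3) errs, then along some cycle, matching each $Y_j$ with $X_{j+1}$ costs no more than the true matching. Let $\Pi$ be the $\ell\times\ell$ cyclic shift and
$$N=(I-\Pi)^\top(I-\Pi)=2I-\Pi-\Pi^\top.$$
The eigenvalues of $N$ are $2-2\cos(2\pi j/\ell)$.

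We use three standard facts. By comparison of volumes, a ball of radius $R$ in $\mathbb R^d$ contains at most $(1+2R/\rho)^d$ points at mutual distances at least $\rho$. For independent standard Gaussian vectors $\xi,\xi'\in\mathbb R^d$, $x\ge0$ and $0\le t<1$,
$$\mathbf P(\|\xi\|\ge\sqrt d+x)\le e^{-x^2/2},\tag{4}$$
$$\mathbf E\,e^{-t\langle\mu+\xi,\mu+\xi'\rangle}=(1-t^2)^{-d/2}e^{-t\|\mu\|^2/(1+t)}.\tag{5}$$

### 6.1 Lower Bounds in Theorems 1 and 2

Like Collier and Dalalyan, we use disjoint pairs. Place $\lfloor n/2\rfloor$ pairs $z_j\pm\mu_j/\sqrt2$ around known distant centers $z_j$, and any remaining feature far away. The $\mu_j$ are independent and uniform on the sphere of radius $\kappa$. Let $\pi^*$ swap each pair independently with probability $1/2$.

For one pair, the statistics $U=(X_1-X_2)/\sqrt2$ and $V=(Y_1-Y_2)/\sqrt2$ are sufficient. The two likelihoods are proportional to $\mathbf E_\mu e^{\langle\mu,U\pm V\rangle}$, which increases with $\|U\pm V\|$. The Bayes test therefore follows the sign of $\langle U,V\rangle$, and its risk is
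$$p_d(\kappa)=\mathbf P(\langle\mu+\xi,\mu+\xi'\rangle<0),\qquad\|\mu\|=\kappa.$$
By independence, every estimator has risk at least $1-(1-p_d(\kappa))^{\lfloor n/2\rfloor}$. This tends to one if $np_d(\kappa)\to\infty$.

Taking $\mu=\sqrt k(1,\dots,1)$, Cramér's theorem and (5) give
$$p_d(\sqrt{kd})=e^{-d\psi(k)+o(d)}.\tag{6}$$
This proves the lower bound of Theorem 1.

Revealing the line spanned by $\mu$ can only reduce the Bayes risk. Hence $p_d(\kappa)\ge p_1(\kappa)=e^{-(1+o(1))\kappa^2/2}$, which proves the lower bound $(2-o(1))L$ of Theorem 2.

For $L=o(d)$ we use Theorem 2 of Dai et al. (2019). It concerns $n$ independent matched pairs of standard Gaussian vectors with cross-covariance $\rho I_d$, where $d\to\infty$ and the matching is uniform. If $-\frac d2\log(1-\rho^2)\le(2-\Omega(1))L$, then every estimator succeeds with probability $o(1)$.

Draw the $\theta_i$ independently from $\mathcal N(0,sI_d)$ with $s=(2-\varepsilon)\sqrt{L/d}$. After rescaling, that theorem applies with $\rho=s/(1+s)$. By chi-squared concentration, $\bar\kappa(\boldsymbol\theta,\mathbf 1)^2=(1+o(1))sd$ with high probability. Letting $\varepsilon\to0$ concludes. ∎

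### 6.2 Upper Bound in Theorem 1

Here $C$ denotes absolute constants, $k_0$ is a sufficiently large absolute constant, and $r_0=\psi(k_0)$. Fix $k$ with $\psi(k)>r\ge r_0$. Then $k>k_0$, and $L\le kd/2$ for large $n$. Fix $\varepsilon\in(0,1]$ such that $6/\varepsilon$ is an integer and $4\varepsilon<\psi(k)-r$. It suffices to show that the minimax risk at squared separation $k'd$ tends to zero for every $k'>k$.

Put
$$D(x,y)=\|x-y\|^2/(2d),\qquad D_{ij}=D(\theta_i,\theta_j).$$

**Step 1: reduction to a finite parameter set.** Tile $\mathbb R^d$ by cubes of side $n^3$, with a uniform random shift. With high probability no feature is within distance $n$ of a face, and every observation lies in the cube of its feature. Number the occupied cubes in order of appearance in $X_1,\dots,X_n$. Translate the $j$-th one, with its observations, onto $[0,n^3)^d+jn^3e_1$.

Up to $o(1)$ in total variation, the new data follow a mixture of models whose features lie in $[0,n^5]^d$ and still satisfy $D_{ij}\ge k'$. Rounding the features to $n^{-1}\mathbb Z^d$ changes the law by $o(1)$ and leaves $D_{ij}\ge k$.

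We may thus assume that $D_{ij}\ge k$ for $i\ne j$, and that the features lie in a fixed set $\mathcal G$ with $\log|\mathcal G|=O(d^2)$. By the minimax theorem, it is enough to show that the Bayes risk tends to zero uniformly over the priors on $(\boldsymbol\theta,\pi^*)$. Fix such a prior.

At most $3^de^{dw/(2k)}$ indices $j$ satisfy $D_{ij}\le k+w$. In particular, at most $4^d$ satisfy $D_{ij}\le k+6$. Summing over unit intervals of values of $D_{ij}$ gives, for $\lambda\ge1/9$ and $w\in\{0,6\}$,
$$\sum_{j:\,D_{ij}\ge k+w}e^{-\lambda d(D_{ij}-k)}\le4^de^{-\lambda dw}.\tag{7}$$

**Step 2: cycles of length at least three.** The following cycle computation is of the kind used by Chen et al. (2022). Shifting the matching along a cycle increases the sum of squares by $2\sum_j\langle X_j-X_{j+1},Y_j\rangle$. Let $\Theta$ be the $\ell\times d$ matrix of the features on the cycle. Integrating in $Y$ and then in $X$ gives, for $0<t<1/2$,
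$$\mathbf E\,e^{-t\sum_j\langle X_j-X_{j+1},Y_j\rangle}=\det(I-t^2N)^{-d/2}\exp\Big\{-\frac{t(1-2t)}2\operatorname{tr}\big[\Theta^\top N(I-t^2N)^{-1}\Theta\big]\Big\}.$$

Take $t=1/3$ and use $\operatorname{tr}(\Theta^\top N\Theta)=2d\sum_jD_{j,j+1}$. The increase is then nonpositive with probability at most
$$(9/5)^{\ell d/2}\exp\Big(-\lambda_\ell d\sum_jD_{j,j+1}\Big),\qquad\lambda_3=\tfrac16,\quad\lambda_4=\tfrac17,\quad\lambda_\ell=\tfrac19\ \ (\ell\ge5).$$
Apply (7) to $\ell-1$ edges and $D_{ij}\ge k$ to the last one. The probability that some cycle with $\ell\ge3$ has a nonpositive increase is at most
$$n\sum_{\ell\ge3}6^{\ell d}e^{-\ell\lambda_\ell kd}\le nC^de^{-kd/2}\le ne^{-d\psi(k)}=o(1),\tag{8}$$
where the last inequality uses (2) and $k\ge k_0$.

**Step 3: learning the neighboring pairs.** A *list of width $K$* is a subset of $\mathbb Z^d\times\mathbb Z^d$ containing at most $K$ pairs $(u,v)$ with any given sum $u+v$. It *covers* $(i,j)$ if it contains a pair with $\|u-\theta_i\|\le4\sqrt d$ and $\|v-\theta_j\|\le4\sqrt d$.

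**Lemma 4.** *Fix $\delta\in[0,6]$. Let $\mathcal E$ be a random set of pairs $(i,j)$, $i\ne j$, with $D_{ij}\le k+\delta$. It may depend on $(\boldsymbol\theta,X)$ in any way. Suppose that*
$$\mathbf E|\mathcal E|\ge ne^{d(\delta/4+3\varepsilon)}.$$
*Then there is a list of width $k^{0.4d}$ that covers in expectation at least $d^{-10}\,\mathbf E|\mathcal E|$ pairs of $\mathcal E$. It is a function of a sample of at most $ne^{-\varepsilon d}$ of the $X_i$, whose size and uniformly drawn indices are independent of everything else. This holds for all $n$ beyond a bound that depends neither on the prior nor on $\mathcal E$.*

For each $\delta\in\{\varepsilon,2\varepsilon,\dots,6\}$, apply the lemma repeatedly, with fresh samples, to the pairs with $D_{ij}\le k+\delta$ that are not yet covered. There are initially at most $n4^d$ such pairs, so the hypothesis of the lemma fails after at most $2d^{11}$ rounds.

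The union $\mathcal L$ of all these lists has width $K=O(d^{11})k^{0.4d}$ and uses $o(n)$ sampled indices. For each such $\delta$,
$$\mathbf E\,\#\{(i,j)\text{ not covered by }\mathcal L:\ i\ne j,\ D_{ij}\le k+\delta\}\le ne^{d(\delta/4+3\varepsilon)}.\tag{9}$$

**Step 4: a test for transpositions.** For $i<j$, set
$$W_0=\tfrac12(X_i+Y_i+X_j+Y_j),\quad W_1=\tfrac12(X_i+Y_i-X_j-Y_j),\quad W_2=\tfrac12(X_i+Y_j-X_j-Y_i).$$
Exchanging the partners of $X_i$ and $X_j$ fixes $W_0$ and exchanges $W_1$ with $W_2$.

Condition on the parameters and on the samples, and suppose that neither $i$ nor $j$ was sampled. Then $W_0,W_1,W_2$ are independent Gaussian vectors with identity covariance and means $\theta_i+\theta_j$, $\theta_i-\theta_j$ and $0$.

Let $t$ be the maximizer in (1), so that $t/(1+t)\ge1/4$. Define $f=f_0+f_1$, where
$$f_0(z,w)=(1-t)^{d/2}e^{t\|w\|^2/2},$$
$$f_1(z,w)=\frac1{5^dK}\sum_{(u,v)\in\mathcal L}\exp\Big\{-\frac{\|z-u-v\|^2}4+\frac{\langle w,u-v\rangle}2-\frac{\|u-v\|^2}8\Big\}.$$
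Since $1+2\sqrt\pi<5$,
$$\sum_{s\in\mathbb Z^d}e^{-\|z-s\|^2/4}\le5^d\qquad(z\in\mathbb R^d).\tag{10}$$
Consequently $\mathbf Ef(z,W_2)\le2$ for all $z$. Say that the test *fails* at $(i,j)$ if $f(W_0,W_1)\le f(W_0,W_2)$. By Markov's inequality, this has probability at most $2\,\mathbf E[1/f(W_0,W_1)]$.

Gaussian integration gives
$$\mathbf E[1/f_0(W_0,W_1)]=(1-t^2)^{-d/2}e^{-dtD_{ij}/(1+t)}\le e^{-d\psi(k)-d(D_{ij}-k)/4}.\tag{11}$$
If $(i,j)$ is covered by $(u,v)$, keeping only that term of $f_1$ gives
$$\mathbf E[1/f_1(W_0,W_1)]\le5^dK\,2^{d/2}\exp\Big\{\frac{\|\theta_i+\theta_j-u-v\|^2}2+\frac{\|\theta_i-\theta_j-u+v\|^2-\|\theta_i-\theta_j\|^2}4\Big\}\le KC^de^{-kd/2}.\tag{12}$$

We sum these bounds over the pairs and take expectations.

- Pairs with $D_{ij}>k+6$ contribute at most $ne^{-d\psi(k)}$, by (7), (11) and $4<e^{3/2}$.
- The remaining uncovered pairs contribute at most $(6/\varepsilon)\,ne^{-d(\psi(k)-4\varepsilon)}$, by (9) and (11).
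- The remaining covered pairs contribute at most $n4^dKC^de^{-kd/2}$, by (12). In view of (2), this is at most $ne^{-d\psi(k)}(Ck^{-0.1})^d$.

All three quantities tend to zero. Thus, with high probability, the test fails at no unsampled pair.

**Step 5: the Bayes risk.** Let $\hat\pi$ be drawn from the posterior distribution of $\pi^*$ given the observations. Then $\hat\pi$ and $\pi^*$ are exchangeable given the observations and the samples. If they differ, consider the cycle of their difference through the smallest $i$ for which the partners of $X_i$ differ.

If this cycle has length at least three, one of the two matchings has a sum of squares along it no smaller than that of the other. By exchangeability, this case has probability at most twice the bound (8).

If it has length two, its indices are sampled with probability $o(1)$, because the sampled indices are independent of $(\pi^*,\hat\pi)$. Otherwise, one of the two matchings has an $f$-score no larger than that of the other. By exchangeability and Step 4, this has probability $o(1)$.

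Hence $\mathbf P(\hat\pi\ne\pi^*)=o(1)$, uniformly over the prior. ∎

### 6.3 Upper Bounds in Theorem 2

**Case 1: $d=o(L)$.** Let $\bar\kappa(\boldsymbol\theta,\boldsymbol\sigma)\ge\kappa$. Put $s_i=\kappa\sigma_i$ and $G_i=(\|\xi_i\|^2+\|\xi_i'\|^2)^{1/2}$, so that $\|\theta_i-\theta_j\|^2\ge s_i^2+s_j^2$.

**Lemma 5.** *Suppose that $\sum_j\|X_{j+1}-Y_j\|\le\sum_j\|X_j-Y_j\|$ along a cycle. Let $2p$ be the perimeter of the polygon $\theta_1,\dots,\theta_\ell$. Then $s_j\le p$ and $\sum_js_j\le\sqrt2\,p$. Moreover, there are weights $0\le y_j\le\sqrt2\,s_j/p$ such that*
$$\sum_jy_j^2\le1,\qquad\sum_jy_jG_j\ge\kappa.$$

Fix $\eta\in(0,1)$, $K=\lceil6/\eta^2\rceil$ and $H=K/\eta$. Define
$$\mathcal N_i=\{j:\ s_i\le s_j\le n^2s_i,\ \|\theta_j-\theta_i\|\le2Hs_j\}.$$
The volume bound, applied to each dyadic range of $s_j$, gives $|\mathcal N_i|\le(1+2\log_2n)(1+8H)^d=n^{o(1)}$.

Call $j$ *noisy* if $G_j>\eta\sqrt L$. By (4), this has probability at most $n^{-\eta^2/3}$ for large $n$. By (4) and union bounds, the following hold with high probability:

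1. $\max_iG_i\le2\sqrt L$;
2. each $\mathcal N_i$ contains fewer than $K$ noisy indices;
3. $\sum_{j\in A}G_j^2\le(2+\eta)L$ for every $i$ and every $A\subset\mathcal N_i$ with $|A|\le2H$.

On this event, take a cycle as in Lemma 5 and split $\sum_jy_jG_j$ into four parts.

There are at most $2H$ indices with $s_j\ge p/H$. They all lie in $\mathcal N_i$, where $i$ is the one with smallest $s_i$. By the Cauchy–Schwarz inequality, they contribute at most $\sqrt{(2+\eta)L}$.

The indices with $s_j<p/n^2$ contribute $o(1)$. Those that are not noisy contribute at most $2\eta\sqrt L$, since $\sum_jy_j\le2$.

To each remaining index $j$, attach the arc of the polygon of length $2Hs_j$ centered at $\theta_j$. If several arcs share a point, their indices lie in $\mathcal N_i$, where $i$ is the one with smallest $s_i$. So each point lies in fewer than $K$ arcs, and $\sum2Hs_j\le2pK$ over these indices. Their weights sum to at most $\sqrt2\,\eta$, and they contribute at most $3\eta\sqrt L$.

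Altogether, $\kappa\le(\sqrt{2+\eta}+5\eta+o(1))\sqrt L$. If $\kappa^2=(2+\varepsilon)L$ and $\eta$ is small enough, no such cycle exists, and $\pi^{\rm LSD}=\pi^*$.

**Case 2: $L=o(d)$.** Let $t=\sqrt{L/d}$, $\kappa^2=(2+2\varepsilon)td$ and $k=(2+\varepsilon)t$. Put
$$a_j=\|\xi_j\|^2/d-1,\qquad b_i=\|\xi_i'\|^2/d-1,\qquad g_{ij}=\langle\xi_i',\xi_j\rangle/d.$$
With high probability all these quantities are $O(t)$, and for all $i\ne j$,
$$|\langle\theta_j-\theta_i,\sigma_j\xi_j-\sigma_i\xi_i'\rangle|\le3\sqrt L\,\sigma_{ij}\|\theta_j-\theta_i\|=o(\|\theta_j-\theta_i\|^2).$$

For a cycle and $0<\lambda<1/2$,
$$\mathbf E\,e^{\lambda d\sum_j(g_{j,j+1}-g_{jj})}=\det(I-\lambda^2N)^{-d/2}\le e^{\ell d\lambda^2/(1-4\lambda^2)}.$$
With $\lambda=k/2$, we find that $\sum_j(k-g_{j,j+1}+g_{jj})\le0$ has probability at most $n^{-\ell(1+\varepsilon)}$ for large $n$. Thus, with high probability, the complete directed graph with weights $k-g_{ij}+g_{ii}$ has no negative cycle. The shortest-path distances $v_i$ from vertex $1$ then satisfy
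$$v_j-v_i\le k-g_{ij}+g_{ii}\quad(i\ne j),\qquad v_i=O(t).$$

We turn these into a dual certificate for $\pi^{\rm LSD}$. Set
$$A_j=\sigma_j(1+a_j/2+v_j),\qquad B_i=\sigma_i(1+b_i/2-g_{ii}-v_i).$$
Concavity of the square root gives $\sqrt{2/d}\,\|X_i-Y_i\|\le A_i+B_i$.

For $i\ne j$, let $\bar\sigma=(\sigma_i+\sigma_j)/2$ and $\eta=|\sigma_i-\sigma_j|/(2\bar\sigma)$. Then $\sigma_{ij}^2=2\bar\sigma^2(1+\eta^2)$ and $\sqrt{1+\eta^2}\ge1+\eta^2/3$. Expanding the norm, we obtain, uniformly in $i\ne j$,
$$\sqrt{2/d}\,\|X_j-Y_i\|\ge\bar\sigma\Big[2+\tfrac23\eta^2+(2+2\varepsilon)t+\tfrac{a_j+b_i}2-g_{ij}-O(t\eta)-o(t)\Big],$$
$$A_j+B_i\le\bar\sigma\Big[2+k+\tfrac{a_j+b_i}2-g_{ij}+O(t\eta)\Big].$$
Since $\frac23\eta^2-O(t\eta)\ge-O(t^2)$, it follows that $\sqrt{2/d}\,\|X_j-Y_i\|>A_j+B_i$ for large $n$. Summing over any matching shows that the true one is the unique minimizer. ∎

### 6.4 Proof of Theorem 3

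(a) Ashikhmin et al. (2001) proved that, for some $\tau>0$, there are binary linear codes of arbitrarily large length $d$ with at least $e^{2\tau d}$ words of minimum weight. For such a code, let $n=\lceil e^{rd}\rceil$ and $k=\psi^{-1}(r+\tau)$. Scale the code in $\mathbb R^d$ to minimum distance $\sqrt{2kd}$. Take as features as many distant copies of it as possible, together with isolated points.

For $r_0\ge1$ and large $d$, there are at least $ne^{2\tau d}/4$ pairs at minimum distance. Let $Z$ count those with $\langle X_i-X_j,Y_i-Y_j\rangle<0$. By (6), $\mathbf EZ\to\infty$.

Disjoint pairs give independent events. For two pairs sharing an index, the sum of the two inner products is the bilinear form of the Laplacian of a three-vertex path, whose eigenvalues are $0,1,3$. Diagonalize it and apply (5) with $t=1/4$ and $t=3/4$. Both events then occur with probability at most $C^de^{-4kd/7}$.

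Hence $\operatorname{Var}Z\le\mathbf EZ+n9^dC^de^{-4kd/7}=\mathbf EZ+o(1)$, because $n\le e^{kd/2}$ and $k_0$ is large. So $Z>0$ with high probability, and $\pi^{\rm LSS}$ errs.

For (b) and (c) we use $\mathbf P(\|\xi-z\|\le R)\ge e^{-\|z\|^2/2}\,\mathbf P(\|\xi\|\le R)$. "Near" means within a sufficiently small fixed multiple of $\kappa$. Since $\kappa^2\asymp L\gg d$, the last probability tends to one for such radii.

(b) Let $\rho=\sqrt2\kappa$, $\theta_1=0$ and $\theta_2=\rho e_1$. With probability at least $(1-o(1))e^{-0.3528\kappa^2}$, the points $X_1,Y_1,X_2,Y_2$ are near $0.42\rho e_1$, $0$, $\rho e_1$ and $0.58\rho e_1$, respectively. The swap then has the smaller product of distances, since $0.16<0.42^2$. For $\kappa^2=2.8L$, this happens with high probability in one of $\lfloor n/2\rfloor$ distant copies of the pair.

(c) Let $\kappa^2<\rho^2=(4-\varepsilon)L$. Put a feature with noise level $1$ at the origin. Put $31$ equally spaced features with negligible noise on a half-circle of radius $\rho$ from $\rho e_1$ to $-\rho e_1$.

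With probability at least $(1-o(1))e^{-\rho^2/4}$, the two observations of the first feature are near $\rho e_1/2$ and $-\rho e_1/2$. The true matching then costs about $\rho^2$. Shifting the matching along the half-circle costs at most about $(1/2+\pi^2/30)\rho^2<0.83\rho^2$. With high probability this happens in one of $\lfloor n/32\rfloor$ distant copies. ∎

## 7. Proofs of the Lemmas

We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. In Sections 7.1 and 7.2, $k\ge k_0$, $\varepsilon\in(0,1]$ and $\delta\in[0,6]$ are fixed.

### 7.1 An Auxiliary Result

The next lemma contains the dichotomy described after Theorem 1.

**Lemma 6.** *Let $\mu_1,\mu_2$ be finitely supported probability measures on $\mathbb R^d$. Let $(x,y)$ have a law $Q\le A\,\mu_1\otimes\mu_2$, with $D(x,y)\le k+\delta$ almost surely. Suppose that*
$$A\,(\mu_1\otimes\mu_2)(D<k)\le e^{-d(\delta/4+\varepsilon)}.\tag{13}$$
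*Let $u,v$ be random points of $\mathbb Z^d$ with $\|u-x\|\le4\sqrt d$ and $\|v-y\|\le4\sqrt d$. If $d\ge d_0(k,\delta,\varepsilon)$, then some list of width $k^{0.3d}$ contains $(u,v)$ with probability at least $1/10$.*

The proof uses stochastic localization in the form of Gaussian observations (Eldan, 2020; El Alaoui and Montanari, 2022). We need two standard identities, the first due to Guo et al. (2005). Let $V$ be a bounded random vector and $Z_s=sV+B_s$, where $B$ is an independent Brownian motion. Let $\Sigma_s=\operatorname{Cov}(V\mid Z_s)$. Then
$$\frac{d}{ds}\mathsf I(V;Z_s)=\frac12\mathbf E\operatorname{tr}\Sigma_s,\qquad\frac d{ds}\mathbf E\operatorname{tr}\Sigma_s=-\mathbf E\|\Sigma_s\|_F^2.\tag{14}$$
Both hold conditionally on side information independent of $B$. The posterior given the path up to time $s$ depends only on $Z_s$.

**Proof.** It suffices to argue along an arbitrary sequence of instances with $d\to\infty$. Put $S=(x+y)/\sqrt2$ and $T=(x-y)/\sqrt2$, so that $\|T\|^2=dD(x,y)$.

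For $\gamma=(\gamma_+,\gamma_-)$, observe
$$Z^+_{\gamma_+}=\gamma_+S+B^+_{\gamma_+},\qquad Z^-_{\gamma_-}=\gamma_-T+B^-_{\gamma_-},$$
where $B^\pm$ are independent Brownian motions. Hats denote posterior means. Define the random variables
$$m_+(\gamma)=\|S-\hat S\|^2/d,\qquad m_-(\gamma)=\|T-\hat T\|^2/d,\qquad\Delta=\frac{m_--m_+}2=-\frac{\langle x-\hat x,y-\hat y\rangle}d.$$
We will show that (13) prevents $\Delta$ from lying slightly above $\delta$. This forces $1/m_-$ to grow about twice as fast as it would for a Gaussian vector.

*Step 1: a grid with small posterior covariances.* Let $\eta=\varepsilon/2$ and $h=\eta/k^2$. Let $J$ be the largest integer with $1/k+(J+1)h\le1/2$. Set $g_j=g_0+jh$ for $0\le j\le J$, where $g_0\in[1/k,1/k+h]$ is to be chosen.

At each grid point $\gamma=(g_j,g_i)$, the posterior covariance $\Sigma$ of $V=(S,T)$ satisfies $\mathbf E\operatorname{tr}\Sigma\le2kd$. Integrate the second identity in (14) with respect to $g_0$, and sum over the finitely many grid points. This yields a choice of $g_0$ for which $\mathbf E\|\Sigma\|_F^2=O(d)$ at every grid point.

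Let $w$ be a function of the observed paths with $\|w\|=O_P(\sqrt d)$. Conditionally on the observations, $\langle V-\hat V,w\rangle$ has second moment at most $\|\Sigma\|_F\|w\|^2$. Therefore
$$\langle V-\hat V,w\rangle=o_P(d).\tag{15}$$
So an estimator of $S$ or $T$ with error $O_P(\sqrt d)$ cannot beat the posterior mean in squared error by more than $o_P(d)$. Comparison with $Z^\pm_{g_0}/g_0$ gives $m_\pm(g_0,g_0)\le k+o_P(1)$.

Now raise $\gamma_+$ by $h$, and compare the new posterior mean of $S$ with
$$(1-\lambda)\hat S+\lambda\,(Z^+_{\gamma_++h}-Z^+_{\gamma_+})/h.$$
The normalized squared error of this estimator is $(1-\lambda)^2m_++\lambda^2/h+o_P(1)$. All remainder terms are polynomials in $\lambda$ with $o_P(1)$ coefficients, so we may minimize over $\lambda\in[0,1]$. Compare also the new posterior mean of $T$ with the old one. The new values satisfy
$$m_+^{\rm new}\le\frac{m_+}{1+hm_+}+o_P(1),\qquad m_-^{\rm new}\le m_-+o_P(1).\tag{16}$$
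The symmetric statement holds when $\gamma_-$ is raised.

*Step 2: forbidden values of $\Delta$.* Fix a grid point with $b=(\gamma_+-\gamma_-)/2\ge0$, and note that $b\le1/4$. We claim that
$$\mathbf P\big(\Delta\ge\delta+\eta,\ b\Delta\le\delta/4+\varepsilon/2\big)\to0.\tag{17}$$

Suppose not. The variable $\|y-\hat y\|^2/d$ is tight. Along a subsequence, we can therefore also confine it to a fixed interval of length $\eta$ while keeping the probability bounded away from zero.

Write $Z=(Z^+_{\gamma_+},Z^-_{\gamma_-})$, and let $(x',y')$ be an independent posterior draw given $Z$. By Jensen's inequality, both $(x,y)$ and $(x',y')$ satisfy the above conditions with probability bounded away from zero. By (15) and the bound $\mathbf E\langle x-\hat x,y'-\hat y\rangle^2\le\mathbf E\|\Sigma\|_F^2$,
$$D(x,y')=D(x,y)-\Delta+\frac{\|y'-\hat y\|^2-\|y-\hat y\|^2}{2d}+o_P(1).$$
The analogous formula holds for $D(x',y)$. Hence the following event $\Gamma$ has probability bounded away from zero:
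$$D(x,y')<k,\qquad D(x',y)<k,\qquad b\big[D(x,y)+D(x',y')-D(x,y')-D(x',y)\big]\le\frac\delta2+\frac{3\varepsilon}2.$$

On the other hand,
$$\gamma_+\|S\|^2+\gamma_-\|T\|^2=\gamma_+(\|x\|^2+\|y\|^2)-2bdD(x,y).$$
The density of $Z$ thus has the form $p(Z\mid x,y)=\phi_1(Z,x)\,\phi_2(Z,y)\,e^{bdD(x,y)}$. On $\Gamma$, it follows that
$$p(Z\mid x,y)\,p(Z\mid x',y')\le e^{d(\delta/2+3\varepsilon/2)}\,p(Z\mid x,y')\,p(Z\mid x',y).$$
Let $p(Z)$ be the marginal density of $Z$. Bayes' formula and $Q\le A\,\mu_1\otimes\mu_2$ give
$$\mathbf P(\Gamma\mid Z)^{1/2}\le\frac{Ae^{d(\delta/4+3\varepsilon/4)}}{p(Z)}\int_{D<k}p(Z\mid x,y)\,d\mu_1(x)\,d\mu_2(y).$$
Taking expectations and using (13) yields $\mathbf P(\Gamma)\le e^{-\varepsilon d/4}$. This contradiction proves (17).

*Step 3: a walk on the grid.* Put $m_-^*=m_--2\delta-4\eta$. By (17), with high probability, $\Delta\notin[\delta+\eta,\delta+3\eta]$ at every grid point with $\gamma_-\le\gamma_+$, and $\Delta<\delta+\eta$ on the diagonal. In other words, $|m_+-m_-^*|>2\eta$ at all these points, and $m_+>m_-^*$ on the diagonal.

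Start at $(g_0,g_0)$. Raise $\gamma_+$ by $h$ when $m_+>m_-^*$, and raise $\gamma_-$ otherwise, until $\gamma_+=g_J$. The walk stays in the region $\gamma_-\le\gamma_+$. Since the grid is finite, (16) applies to all its steps simultaneously.

Let $\omega=\max(m_+,m_-^*)$. The decrement $m-m/(1+hm)$ increases with $m$, so the recursion (16) for $m_-$ also holds for $\max(m_-^*,0)$. After one step, the larger of $m_+$ and $m_-^*$ is therefore at most $\omega/(1+h\omega)+o_P(1)$. The smaller is at most $\omega-2\eta+o_P(1)$. By induction $\omega\le k+o_P(1)$, so $h\omega^2\le2\eta$ with high probability. Hence every step, in either direction, gives
$$\omega^{\rm new}\le\frac{\omega}{1+h\omega}+o_P(1).$$

For each $j\le J$, the walk visits a point $(g_j,g_i)$ with $i\le j$ after $i+j$ steps. From there, raise $\gamma_-$ a further $j-i$ times and apply the recursion to $\max(m_-^*,0)$. We obtain
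$$m_-(g_j,g_j)\le2\delta+4\eta+\frac1{1/k+2jh}+o_P(1).$$
Since $m_-\le4(k+6)$ always, $\mathbf Em_-(g_j,g_j)\le15+(1/k+2jh)^{-1}$ for large $d$.

*Step 4: the entropy bound.* Let $g=g_J\in[1/4,1/2]$ and $Z^\pm=Z^\pm_g$. The function $\mathbf Em_-$ is nonincreasing in both arguments, so (14) gives
$$\mathsf I(T;Z^-\mid Z^+)=\frac d2\int_0^g\mathbf Em_-(g,s)\,ds\le\frac d2\Big[g_0(k+6)+h\sum_{j<J}\Big(15+\frac1{1/k+2jh}\Big)\Big]\le\frac d4\log k+Cd.$$

By the chain rule and data processing,
$$\mathsf H(u-v\mid u+v)\le\mathsf I(S;Z^+\mid u+v)+\mathsf I(T;Z^-\mid Z^+)+\mathsf H(u-v\mid Z^-).$$
The first term is at most $\frac g2\mathbf E\|S-(u+v)/\sqrt2\|^2\le Cd$. By (10), the last is at most $\frac14\mathbf E\|u-v-\sqrt2Z^-/g\|^2+d\log5\le Cd$. For $k\ge k_0$, we get
$$\mathsf H(u,v\mid u+v)\le0.27\,d\log k.$$

Take the pairs whose conditional probability given their sum is at least $k^{-0.3d}$. They form a list of width $k^{0.3d}$. By Markov's inequality, this list has probability at least $1-0.27/0.3=1/10$. ∎

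### 7.2 Proof of Lemma 4

We first reveal a small random set of features, so that neighboring pairs are dominated by a product measure. This is the pinning device of Montanari (2008) and Raghavendra and Tan (2012). Lemma 6 then provides a list, and we show that a noisy sample suffices to find a slightly wider one.

Write $[x]$ for a nearest point of $\mathbb Z^d$, and $\lesssim$ for inequality up to a factor polynomial in $d$. For discrete laws $P_1,P_2$, the bound $\sum(\sqrt{P_1}-\sqrt{P_2})^2\le\mathrm{KL}(P_1,P_2)$ gives
$$P_1(P_1>4P_2)\le4\,\mathrm{KL}(P_1,P_2),\qquad P_2(P_1=0)\le\mathrm{KL}(P_1,P_2).\tag{18}$$

*Step 1: regularization.* Delete from $\mathcal E$ the pairs containing an index with $\|\xi_i\|>3\sqrt d$. Delete all pairs if $\max_i\|\xi_i\|>3\sqrt{kd}$. Each index has at most $4^d$ neighbors, so by (4) at most $3n$ pairs are deleted in expectation.

Next, fix a partition of the indices into a left and a right part, and keep only the pairs going from left to right. By averaging over partitions, we can arrange that the resulting bipartite graph $\mathcal E_0$ satisfies $\mathbf E|\mathcal E_0|\ge\mathbf E|\mathcal E|/5$.

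Classify each edge by the dyadic intervals $[M,2M)$, $[\ell_1,2\ell_1)$ and $[\ell_2,2\ell_2)$ containing $|\mathcal E_0|$ and the degrees of its two ends. There are $O(d^3)$ classes, so one fixed class $\mathcal E_1$ has $\mathbf E|\mathcal E_1|\ge d^{-4}\mathbf E|\mathcal E_0|$. Let $\Omega=\{|\mathcal E_1|\ge d^{-5}M\}$. Outside $\Omega$ we have $|\mathcal E_1|\le d^{-5}|\mathcal E_0|$, and always $|\mathcal E_1|\le2M$. Therefore
$$M\,\mathbf P(\Omega)\ge d^{-4}\,\mathbf E|\mathcal E|/20.\tag{19}$$
In particular, $ne^{d(\delta/4+3\varepsilon)}\lesssim M$.

From now on we condition on $\Omega$. Let $(I,J)$ be a uniform edge of $\mathcal E_1$. It suffices to cover $(I,J)$ with probability at least $1/30$. Indeed, the expected number of covered pairs is then at least $\mathbf P(\Omega)d^{-5}M/30$, which exceeds $d^{-10}\mathbf E|\mathcal E|$ by (19).

Let $V_1$ and $V_2$ be the sets of left and right indices whose degrees lie in the selected intervals. With $N_a=M/\ell_a$, we have $N_a\lesssim|V_a|\lesssim N_a$, and hence $N_a\lesssim n$. Put $R=N_1N_2/M$.

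*Step 2: two samples.* Attach to each index the mark $w_i=(\theta_i,[X_i])$. On $\Omega$, the marks lie in a fixed set whose cardinality has logarithm $O(d^2)$. Given $(\boldsymbol\theta,X,\mathcal E)$, draw the following independently of each other and of $(I,J)$:

- uniform indices $I^*\in V_1$, $J^*\in V_2$ and $U\in\{1,\dots,n\}$;
- a sequence $F$ of independent copies of $[X_U]$, of length uniform on $\{0,\dots,n_F-1\}$, where $n_F=\lceil ne^{-\varepsilon d}\rceil$;
- a sequence $P$ of independent copies of $w_{J^*}$, of length uniform on $\{0,\dots,n_P-1\}$, where $n_P=\lceil N_1N_2e^{-3\varepsilon d/2}/n\rceil$.

The list will depend only on $F$. Averaging the chain rule over the length of $P$, and then over the length of $F$, gives
$$\mathsf I(w_{I^*};w_{J^*}\mid F,P)\le\frac{\mathsf H(w_{I^*})}{n_P}\lesssim\frac1{n_P},\tag{20}$$
$$\mathsf I(P;[X_U]\mid F)\le\frac{\mathsf H(P\mid\text{length of }P)}{n_F}\lesssim\frac{n_P-1}{n_F}\le\frac{N_1N_2}{n^2}e^{-\varepsilon d/2}.\tag{21}$$
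Note also that
$$R/n_P\le ne^{3\varepsilon d/2}/M\lesssim e^{-d(\delta/4+3\varepsilon/2)}.\tag{22}$$

*Step 3: a list depending on $(F,P)$.* Conditionally on $(F,P)$, let $Q$ be the law of $(w_I,w_J)$. Let $Q^*$ be the law of $(w_{I^*},w_{J^*})$, with marginals $\mu_1,\mu_2$, and let $\nu$ be the law of $[X_U]$. Finally, let $\bar\nu$ be the law of $[X_U]$ given $F$ alone.

Comparing the laws of the indices gives $Q\lesssim RQ^*$. It also shows that the law of the lattice point in the $a$-th mark, under either $Q$ or $Q^*$, is $\lesssim(n/N_a)\nu$.

Let $\mathcal B$ be the set of pairs of marks at which $Q^*\le4\mu_1\otimes\mu_2$ and whose two lattice points both satisfy $\nu\le4\bar\nu$. By (18) and (20)–(22),
$$\mathbf E\,Q(\mathcal B^c)\lesssim\frac R{n_P}+\frac{N_1+N_2}n\,e^{-\varepsilon d/2}\lesssim e^{-\varepsilon d/2}.$$
Since $I^*\ne J^*$, the measure $Q^*$ gives no mass to pairs of features with $D<k$. By (18), (20) and (22),
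$$R\,\mathbf E\big[(\mu_1\otimes\mu_2)(D<k)\big]\lesssim e^{-d(\delta/4+3\varepsilon/2)}.$$

Markov's inequality shows that, with high probability, $Q(\mathcal B)\ge1/2$ and $Q(\cdot\mid\mathcal B)$ satisfies the hypotheses of Lemma 6 with some $A\lesssim R$. On this event, there is a list $\mathcal L'$ of width $k^{0.3d}$ such that
$$Q\big(\mathcal B\cap\{(u,v)\in\mathcal L'\}\big)\ge1/20,\tag{23}$$
where $(u,v)=([X_I],[X_J])$.

*Step 4: a list depending only on $F$.* Define
$$q(u,v)=\bar\nu(u)\,\bar\nu(v)\,\mathbf 1\{\|u-v\|\le2\sqrt{kd}\}.$$
On $\Omega$, the inequality $\|[X_j]-u\|\le2\sqrt{kd}$ implies $\|\theta_j-u\|\le6\sqrt{kd}$. For a given $u$, this holds for at most $10^d$ indices $j$. Hence $q$ has total mass at most $10^d/n$.

For each value of $u+v$, put into $\mathcal L$ the $\lfloor k^{0.4d}\rfloor$ pairs with the largest $q$. This list is a function of $F$, which we define arbitrarily at values of $F$ that are impossible under $\Omega$. A pair outside $\mathcal L$ carries at most a fraction $k^{-0.4d}$ of the $q$-mass of the pairs with the same sum. Therefore
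$$q(\mathcal L'\setminus\mathcal L)\le k^{-0.1d}\,10^d/n.$$

The measure $Q$ is supported on $\|u-v\|\le\sqrt{2(k+6)d}+8\sqrt d\le2\sqrt{kd}$. By the definition of $\mathcal B$, its restriction to $\mathcal B$ gives each lattice pair a mass
$$\lesssim R\,\frac{n^2}{N_1N_2}\,q(u,v)=\frac{n^2}M\,q(u,v)\lesssim n\,q(u,v).$$
It follows that
$$Q\big(\mathcal B\cap\{(u,v)\in\mathcal L'\setminus\mathcal L\}\big)\lesssim(10k^{-0.1})^d,$$
which is exponentially small for $k\ge k_0$. Together with (23), this shows that $\mathcal L$ covers $(I,J)$ with probability at least $1/20-o(1)$. ∎

### 7.3 Proof of Lemma 5

Write $\theta_{j+1}-\theta_j=\rho_ju_j$ with $\|u_j\|=1$, and set $c_j=\|u_{j-1}+u_j\|/2\in[0,1]$. We have $s_j\le\rho_j\le p$ and $\rho_j\ge(s_j+s_{j+1})/\sqrt2$, which gives the first two claims.

By the triangle inequality along the rest of the polygon,
$$(\rho_{j-1}-\rho_j)^2+4\rho_{j-1}\rho_jc_j^2=\|\theta_{j+1}-\theta_{j-1}\|^2\le(2p-\rho_{j-1}-\rho_j)^2.$$
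Hence $c_j^2\le(p/\rho_{j-1}-1)(p/\rho_j-1)$. The arithmetic–geometric mean inequality gives $1+c_j\le p/(2\rho_{j-1})+p/(2\rho_j)$, and therefore
$$\sum_js_j^2(1+c_j)\le\frac p2\sum_j\frac{s_j^2+s_{j+1}^2}{\rho_j}\le\frac p2\sum_j\rho_j=p^2.$$
Thus the weights $y_j=s_j\sqrt{1+c_j}/p$ satisfy $y_j\le\sqrt2\,s_j/p$ and $\sum_jy_j^2\le1$.

Let $z_j$ be a unit vector in the direction of $\xi_j'-\xi_j$. Since $\|X_{j+1}-Y_j\|\ge\langle u_j,X_{j+1}-Y_j\rangle$, the hypothesis implies
$$2p\le\sum_j\sigma_j\big[\langle z_j+u_j,\xi_j'\rangle-\langle z_j+u_{j-1},\xi_j\rangle\big]\le2\sum_j\sigma_j\sqrt{1+c_j}\,G_j.$$
The last step uses the Cauchy–Schwarz inequality and $\|z_j+u_j\|^2+\|z_j+u_{j-1}\|^2\le4(1+c_j)$. Multiplying by $\kappa/(2p)$ gives $\kappa\le\sum_jy_jG_j$. ∎

## References

- A. Ashikhmin, A. Barg and S. Vlăduţ (2001). Linear codes with exponentially many light vectors. *J. Combin. Theory Ser. A* 96, 396–399.
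- S. Chen, S. Jiang, Z. Ma, G. P. Nolan and B. Zhu (2022). One-way matching of datasets with low rank signals. arXiv:2204.13858.
- O. Collier and A. S. Dalalyan (2016). Minimax rates in permutation estimation for feature matching. *J. Mach. Learn. Res.* 17(6), 1–31.
- O. E. Dai, D. Cullina and N. Kiyavash (2019). Database alignment with Gaussian features. *AISTATS*. arXiv:1903.01422.
- A. El Alaoui and A. Montanari (2022). An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* 68. arXiv:2109.00709.
- R. Eldan (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* 176. arXiv:1811.11530.
- T. Galstyan, A. Karagulyan and A. Minasyan (2026). Exact permutation recovery under unknown scalar affine transformation. arXiv:2607.08628.
- T. Galstyan, A. Minasyan and A. S. Dalalyan (2022). Optimal detection of the feature matching map in presence of noise and outliers. *Electron. J. Stat.* 16. arXiv:2106.07044.
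- D. Guo, S. Shamai and S. Verdú (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51, 1261–1282.
- D. Kunisky and J. Niles-Weed (2022). Strong recovery of geometric planted matchings. *SODA*. arXiv:2107.05567.
- A. Minasyan, T. Galstyan, S. Hunanyan and A. S. Dalalyan (2023). Matching map recovery with an unknown number of outliers. *AISTATS*. arXiv:2210.13354.
- A. Montanari (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19, 385–403.
- P. Raghavendra and N. Tan (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.
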